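\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\title{Well-posedness of the compressible Navier--Stokes system\\ with large rough layered data in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every periodic plane flow of a viscous gas with bounded measurable data, of any size and away from vacuum and zero temperature, is globally stable under rough multi-dimensional perturbations. This holds for both the isentropic and the heat-conducting system. It rests on a local theory in $\R^d$ for large densities that are only measurable across a family of curved layers, with viscosities that may depend on the density. The main tool is a maximal regularity estimate for parabolic systems in an algebra of layered functions.
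\end{abstract}

\section{Introduction}
We consider a viscous compressible gas in $\R^d$, $d\ge1$, in Lagrangian coordinates. Let $X(t,x)$ be the position of the particle with label $x$, and let $\varrho(x)$ be the mass per unit volume of labels. Put
\[
u=X_t,\quad G=\nabla X,\quad J=\det G,\quad \rho=\varrho/J,\quad L=\nabla u\,G^{-1},\quad \cof G=JG^{-T}.
\]
Thus $\rho$ is the density and $L$ is the Eulerian velocity gradient. The stress is
\[
\mathbb S=\mu(\rho)(L+L^T)+(\lambda(\rho)\tr L-p)I .
\]
The isentropic system is
\begin{equation}\label{isen}
G_t=\nabla u,\qquad \varrho u_t=\dv(\mathbb S\cof G),\qquad p=P(\rho).
\end{equation}
For an ideal gas, $p=R\rho\theta$ and $E=\cc\theta+\frac12|u|^2$ with constants $R,\cc>0$, and the full system is
\begin{equation}\label{full}
\left\{\begin{aligned}
&G_t=\nabla u,\qquad \varrho u_t=\dv(\mathbb S\cof G),\\
&\varrho E_t=\dv\big((\cof G)^T(\mathbb Su+\kappa(\rho)G^{-T}\nabla\theta)\big).
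\end{aligned}\right.
\end{equation}
The functions $\mu,\lambda,\kappa,P$ are smooth on $(0,\infty)$ and satisfy
\begin{equation}\label{phys}
\mu>0,\qquad\kappa>0,\qquad 2\mu+d\lambda\ge0,\qquad \nu:=2\mu+\lambda>0 .
\end{equation}
In this section $X(0,x)=x$, so that $\varrho=\rho_0$. The other data are the momentum $m_0=\varrho u|_{t=0}$ and the total energy $e_0=\varrho E|_{t=0}$. The equations are understood after integration from $0$ to $t$, as identities between distributions in $x$, and we require $\inf J>0$ on bounded time intervals.

We first recall what is known. Smooth solutions were constructed by Nash \cite{Na} for short times and by Matsumura and Nishida \cite{MN} near a constant state. In the theory in critical Besov spaces \cite{Da,CMZ} the density is still continuous. The weak solutions of Lions \cite{Li} and Feireisl \cite{Fe} allow large discontinuous data, but come without uniqueness.

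In one dimension, large solutions are global by the work of Kazhikhov and Shelukhin \cite{KS}. This remains true for bounded measurable densities; see Jiang and Zlotnik \cite{JZ} and the work of Amosov and Zlotnik cited there. Liu and Yu \cite{LY} and Wang, Yu and Zhang \cite{WYZ} obtained pointwise bounds on $u_x$ for small $BV$ data. Chen, Hu and Nguyen \cite{CHN} proved local well-posedness for finitely many large jumps, with $u_0\in\dot B^{-1+2\gamma}_{\infty,\infty}$ in the isentropic case. A global sequel is \cite{CHHN}.

For $d\ge2$, Hoff \cite{H1,H2} constructed discontinuous solutions of small energy. Uniqueness for bounded densities has recently been studied in \cite{PV,U}. A bounded density does not give a Lipschitz velocity, and for this purpose one imposes some geometry. Hoff \cite{H3} treated jumps across a curve. Danchin, Fanelli and Paicu \cite{DFP} treated striated densities close to a constant, with constant viscosities. See also \cite{LZ}, and \cite{FM,S} for heat-conducting fluids. When the shear viscosity depends on $\rho$, the effective flux used in this theory is no longer continuous. That case was studied by Zodji \cite{Z1,Z2,Z3} for one $C^{1,\beta}$ interface. In \cite{Z2} the data are small and the viscosity is a perturbation of a constant.

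Our aim is to show that the large rough flows of the one-dimensional theory belong to a well-posed theory in every dimension. We use functions that are arbitrary in one direction and satisfy a Dini condition in the others. Write $y=(y',y_d)$ and $Q_r=(-r,r)^d$. For $g$ defined on $Q_1$, let $\langle g\rangle_r(y_d)$ be its mean over $y'\in(-r,r)^{d-1}$, and set
\[
\|g\|_r=\Big(\fint_{Q_r}|g|^2\Big)^{1/2},\qquad \omega(g,r)=\|g-\langle g\rangle_r\|_r,\qquad [g]=\sum_{j\ge0}\omega(g,2^{-j}).
\]
A \emph{layering} is a family of $K_0$-bi-Lipschitz maps $\Phi_x:Q_1\to\R^d$, $x\in\R^d$, with $\Phi_x(0)=x$ and $[\nabla\Phi_x]\le K_0$. Different charts need not be compatible. We fix a layering and define
\[
\|f\|_\A=\|f\|_{L^\infty}+\sup_x\,[f\circ\Phi_x].
\]
For $d=1$ we have $\A=L^\infty$. For the \emph{flat} layering $\Phi_x(y)=x+y$, the space $\A$ contains every bounded measurable function that is uniformly H\"older in $x'$.

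Curved layers are obtained as follows. Let $\nabla\varphi\in C^\beta$ be bounded away from zero on $\{|\varphi|<2\}$. Let $g(x,\tau)$ be bounded, measurable in $\tau$, uniformly H\"older in $x$, and independent of $\tau$ on each of $\{\tau\ge1\}$ and $\{\tau\le-1\}$. Then $g(x,\varphi(x))\in\A$ if we choose small charts that straighten the level sets of $\varphi$ where $|\varphi|\le3/2$.

Fix $\alpha\in(0,1)$. The following norms are modeled on those of \cite{CHN}:
\begin{align*}
\|f\|_{X_T^\sigma}&=\sup_{0<t\le T}t^\sigma\|f(t)\|_\A+\sup_{0<s<t\le\min(2s,T)}s^{\sigma+\alpha}\frac{\|f(t)-f(s)\|_\A}{(t-s)^\alpha},\\
\|f\|_{Y_T^a}&=\|f\|_{X_T^{a/2}}+\|\nabla f\|_{X_T^{(1+a)/2}} .
\end{align*}
We write $C^{-s}=B^{-s}_{\infty,\infty}(\R^d)$. Constants may depend on $d$, $K_0$, the exponents and the constitutive laws. Our local results are the following.

\begin{theorem}\label{T1}
Let $\rho_0\in\A$, $\inf\rho_0>0$, and $m_0\in C^{-s}$, where $0<s<a<1$. Then \eqref{isen} has a solution $u\in Y_T^a$ for some $T>0$. It is the only solution with $u\in L^1(0,T;W^{1,\infty})$, and it is a locally Lipschitz function of $(\rho_0,m_0)$.
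\end{theorem}

\begin{theorem}\label{T2}
Let $\rho_0\in\A$, $\inf\rho_0>0$, $m_0\in C^{-s}$ and $e_0\in C^{-s'}$, where $0<s<\frac12$ and $0<s'<1$. Choose
\begin{equation}\label{exp}
s<a,\qquad \max(2a,s')<b<1 .
\end{equation}
Then \eqref{full} has a unique solution $(u,E)\in Y_T^a\times Y_T^b$ for some $T>0$. It is a locally Lipschitz function of $(\rho_0,m_0,e_0)$.
\end{theorem}

No smallness and no decay at infinity are assumed. Since $\nabla u\in L^1(0,T;\A)$, the maps $X(t,\cdot)$ are bi-Lipschitz, and we obtain weak solutions of the Eulerian equations.

For the global result, let the layering be flat and let the data be defined on $\T^d=\R^d/\mathbb Z^d$. We assume
\begin{equation}\label{H}
P'>0\ \text{ and }\ \inf\nu>0\quad\text{for \eqref{isen}};\qquad \mu,\lambda,\kappa\ \text{ constant}\quad\text{for \eqref{full}}.
\end{equation}
\emph{Planar data of size $K$} are measurable functions of $x_d$ alone, with $\bar u_0$ valued in $\R^d$, such that
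\begin{equation}\label{size}
K^{-1}\le\bar\rho_0\le K,\qquad K^{-1}\le\bar\theta_0\le K,\qquad|\bar u_0|\le K .
\end{equation}
We put $\bar E_0=\cc\bar\theta_0+\frac12|\bar u_0|^2$. For \eqref{isen}, all terms involving temperature or energy are to be omitted.

\begin{theorem}\label{T3}
Assume \eqref{H}, and let $s,s'$ be as in Theorem \ref{T1} or \ref{T2}. For every $K\ge1$ there are $\delta,C>0$ with the following property. Suppose that, for some planar data of size $K$,
\[
\|\rho_0-\bar\rho_0\|_\A+\|m_0-\bar\rho_0\bar u_0\|_{C^{-s}}+\|e_0-\bar\rho_0\bar E_0\|_{C^{-s'}}\le\delta .
\]
Then the solution is global, $C^{-1}\le\rho\le C$, and $\int_0^\infty\|\nabla u\|_\A\,dt\le C$. Moreover,
\[
\|(\rho,u,\theta)(t)-(\rho_*,u_*,\theta_*)\|_{L^\infty}\le Ce^{-t/C}\qquad(t\ge1),
\]
where $(\rho_*,u_*,\theta_*)$ is the constant state with the same mass, momentum and energy.
\end{theorem}

The radius $\delta$ depends on the planar data only through $K$, and momentum and energy are measured in negative norms. This gives global existence for large data in thin periodic tubes, in the spirit of the incompressible result of Raugel and Sell \cite{RS}.

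\begin{corollary}\label{C}
Assume \eqref{H}. Let $\rho_0,u_0,\theta_0$ be measurable on $\T^d$, have period $1/n$ in $x_1,\dots,x_{d-1}$, and obey the bounds \eqref{size}. Suppose that $|\rho_0(x',x_d)-\rho_0(y',x_d)|\le K|x'-y'|^\beta$ for some $\beta\in(0,1)$. If $n\ge n_0(K,\beta)$, the conclusions of Theorem \ref{T3} hold.
\end{corollary}

Here the velocity and the temperature may be discontinuous everywhere, and may vary by a large amount across the tube.

The proofs use no effective flux. As in \cite{CHN}, we freeze the coefficients at $t=0$ and work with H\"older norms in time. The explicit kernels of \cite{CHN} are replaced by a resolvent estimate in $\A$, Lemma \ref{res}. Below the diffusion length, this estimate comes from the regularity theory of laminates. That theory is due to Chipot, Kinderlehrer and Vergara Caffarelli \cite{CKV} and Li and Nirenberg \cite{LN}, and we adapt the Campanato iteration for tangential and conormal derivatives of Dong \cite{Do} and Dong and Xu \cite{DX}. Above the diffusion length we compare with a one-dimensional resolvent. Together, the two ranges lose no regularity in $\A$. For Theorem \ref{T3} we follow the planar flow until it is nearly constant and then use a small data argument. This is a familiar strategy for smooth solutions; see \cite{PRST,HHW}.

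We point out the limits of the results. For $d\ge2$, global existence is proved only near planar data. Vacuum and temperature-dependent coefficients are not treated.

Section \ref{S2} collects elementary tools, and Section \ref{S3} proves the linear estimate. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}. Section \ref{S6} proves the global results, using bounds for planar flows from the Appendix.

\section{Preliminaries}\label{S2}
In all estimates involving $X_T^\sigma$ we take $T\le\frac12$, and the constants do not depend on $T$.

\begin{lemma}\label{alg}
The space $\A$ is a Banach algebra, and $C^\beta\subset\A$ for $0<\beta<1$. Moreover,
\[
\|fg\|_{X_T^{\sigma+\sigma'}}\le C\|f\|_{X_T^\sigma}\|g\|_{X_T^{\sigma'}},\qquad
\|f\|_{X_T^{\sigma+\epsilon}}\le T^\epsilon\|f\|_{X_T^\sigma}\quad(\epsilon\ge0),
\]
and $\|\int_0^tf\|_{X_T^{\sigma-1}}\le C\|f\|_{X_T^\sigma}$ for $\sigma<1$. If $H$ and all its derivatives are bounded, then for $f,g$ in a bounded subset of $X_T^0$,
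\[
\|H(f)\|_{X_T^0}\le C,\qquad \|H(f)-H(g)\|_{X_T^\sigma}\le C\|f-g\|_{X_T^\sigma}.
\]
\end{lemma}
\begin{proof}
The number $\omega(g,r)$ is the distance, in $\|\cdot\|_r$, from $g$ to the functions of $y_d$. Comparison with $\langle f\rangle_r\langle g\rangle_r$ and with $H(\langle f\rangle_r)$ gives
\begin{equation}\label{prod}
\omega(fg,r)\le\|f\|_{L^\infty}\omega(g,r)+\|g\|_{L^\infty}\omega(f,r),\qquad \omega(H(f),r)\le\operatorname{Lip}(H)\,\omega(f,r).
\end{equation}
Completeness follows from Fatou's lemma, and $\omega(f\circ\Phi_x,r)\le Cr^\beta\|f\|_{C^\beta}$. The three estimates with time weights follow from the definition.

Finally, write $H(f)-H(g)=\tilde H(f,g)(f-g)$, where $\tilde H$ is of the same class as $H$. By \eqref{prod}, every such function acts as a Lipschitz map on bounded subsets of $\A$. Hence it preserves bounded subsets of $X_T^0$. Apply this to $H$ and to $\tilde H$.
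\end{proof}

The next lemma is an operator version of the Schauder-type estimate in \cite{CHN}; compare \cite{Lu}. Let $\Sigma=\{z\in\mathbb C:|z|>1,\ |\arg z|<5\pi/6\}$. Let $\Gamma$ be the upward oriented contour made of two rays $\arg z=\pm3\pi/4$ and a circular arc in $\Sigma$.

\begin{lemma}\label{time}
Let $M(z)$ be a holomorphic family of operators on $\A$ with $\|M(z)\|\le|z|^{-\beta}$ in $\Sigma$, where $\beta\ge0$. Put $S(t)=\frac1{2\pi i}\int_\Gamma e^{zt}M(z)\frac{dz}z$. Then
\begin{equation}\label{S}
\|S^{(n)}(t)\|\le Ct^{\beta-n}\qquad(n=0,1,2,\quad 0<t\le\tfrac12).
\end{equation}
For $\sigma<1$, the function $g=\frac d{dt}\int_0^tS(t-\tau)f(\tau)d\tau$ satisfies $\|g\|_{X_T^{\sigma-\beta}}\le C\|f\|_{X_T^\sigma}$.
\end{lemma}
\begin{proof}
For \eqref{S}, take the arc of radius $1/t$. Let $\|f\|_{X_T^\sigma}=1$. Differentiating the integral over $(0,t-\epsilon)$ and letting $\epsilon\to0$, we find for $0<t'<t$
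\[
g(t)=\int_0^{t'}S'(t-\tau)f(\tau)d\tau+\int_{t'}^tS'(t-\tau)(f(\tau)-f(t))d\tau+S(t-t')f(t).
\]
The choice $t'=t/2$ gives $\|g(t)\|_\A\le Ct^{\beta-\sigma}$. It remains to estimate $g(t)-g(s)$ when $\ell=t-s\le s/4$. For $\xi\in\{s,t\}$, the choice $t'=s-\ell$ gives
\begin{align*}
g(\xi)={}&\int_0^{s/2}S'(\xi-\tau)f(\tau)d\tau+S(\xi-\tfrac s2)f(s)+\int_{s/2}^{s-\ell}S'(\xi-\tau)(f(\tau)-f(s))d\tau\\
&+\int_{s-\ell}^\xi S'(\xi-\tau)(f(\tau)-f(\xi))d\tau+S(\xi-s+\ell)(f(\xi)-f(s)).
\end{align*}
Each of the last two terms has norm at most $C\ell^\alpha s^{\beta-\sigma-\alpha}$. Between $\xi=s$ and $\xi=t$, the first three change by at most
\[
C\ell s^{\beta-\sigma-1}+C\ell s^{\beta-\sigma-\alpha}\int_\ell^sr^{\alpha-2}dr\le C\ell^\alpha s^{\beta-\sigma-\alpha}.\qedhere
\]
\end{proof}

Let $A$ be a bounded measurable tensor with $AH:H\ge K^{-1}|H|^2$ for all matrices $H$. We use the reverse H\"older inequality \cite[Chapter V]{Gi}: there are $p_0>2$ and $C$, depending only on the dimensions and the ellipticity bounds, such that
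\begin{equation}\label{RH}
\dv(A\nabla W)=0\ \text{ in }Q_r\quad\Longrightarrow\quad\Big(\fint_{Q_{r/2}}|\nabla W|^{p_0}\Big)^{1/p_0}\le C\|\nabla W\|_r .
\end{equation}
Let $\mathbf e$ be the last coordinate vector. By ellipticity, $\nabla W\mapsto(\nabla'W,(A\nabla W)\mathbf e)$ is pointwise a linear isomorphism with bounded inverse. The following estimate goes back to \cite{CKV}.

\begin{lemma}\label{lam}
Let $A=A(y_d)$ and $\dv(A\nabla W)=0$ in $Q_r$. Then $V=(\nabla'W,(A\nabla W)\mathbf e)$ satisfies
\[
\|\nabla W\|_{L^\infty(Q_{r/2})}+r\|\nabla V\|_{L^\infty(Q_{r/2})}\le C\|\nabla W\|_r .
\]
\end{lemma}
\begin{proof}
Take $r=1$. Difference quotients in $y'$ and Caccioppoli's inequality bound every $(\nabla')^kV$ in $L^2(Q_{3/4})$. The equation and the identity $\partial_d\nabla'W=\nabla'\partial_dW$ give $\partial_dV=B(y_d)\nabla'V$ with $B$ bounded. So every $\partial_d(\nabla')^kV$ is bounded in $L^2(Q_{3/4})$ too. Sobolev's inequality in $y'$ and in $y_d$ bounds $V$ and $\nabla'V$ uniformly, and therefore also $\partial_dV$.
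\end{proof}

\section{Main lemma and its proof}\label{S3}
We study the linear system
\begin{equation}\label{lin}
\varrho f_t-\dv(A\nabla f)=\dv F,\qquad\varrho f|_{t=0}=m_0,
\end{equation}
for a scalar or vector function $f$. The coefficients are real and independent of time, $A$ is symmetric, and
\begin{equation}\label{coef}
\|\varrho\|_\A+\|A\|_\A\le K,\qquad\varrho\ge K^{-1},\qquad AH:H\ge K^{-1}|H|^2 .
\end{equation}
In this section the constants may depend on $K$.

\begin{lemma}\label{main}
Let $a<1$, and suppose that either $m_0=0$, or $m_0\in C^{-s}$ with $0<s<a$. For $F\in X_T^{(1+a)/2}$, problem \eqref{lin} has a unique solution in $L^1(0,T;W^{1,\infty})$, and
\[
\|f\|_{Y_T^a}\le C\big(\|m_0\|_{C^{-s}}+\|F\|_{X_T^{(1+a)/2}}\big).
\]
On the set \eqref{coef}, the operator $(m_0,F)\mapsto f$ is a Lipschitz function of $(\varrho,A)\in\A$ in the operator norm.
\end{lemma}

We derive this from an estimate for the resolvent equation
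\begin{equation}\label{ell}
z\varrho w-\dv(A\nabla w+F)=g .
\end{equation}

\begin{lemma}\label{res}
Let $z\in\Sigma$, $h=|z|^{-1/2}$ and $F,g\in\A$. Then \eqref{ell} has a unique solution in $W^{1,\infty}$, and
\[
h^{-1}\|w\|_\A+\|\nabla w\|_\A\le CN,\qquad N:=\|F\|_\A+h\|g\|_\A .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{main}]
Write $w=\mathcal R(z)(g+\dv F)$. By Lemma \ref{res} and the resolvent identity, $\mathcal R$ is holomorphic.

Split $m_0=g_h+\dv F_h$, where $g_h$ is a smooth truncation of $m_0$ to frequencies at most $1/h$, and $F_h=\nabla\Delta^{-1}(m_0-g_h)$. Summing the dyadic blocks gives
\[
\|F_h\|_{C^{a-s}}+h\|g_h\|_{C^{a-s}}\le Ch^{1-a}\|m_0\|_{C^{-s}}.
\]
Hence $h^{-1}\|\mathcal R(z)m_0\|_\A+\|\nabla\mathcal R(z)m_0\|_\A\le Ch^{1-a}\|m_0\|_{C^{-s}}$.

Let $S$ correspond to $M(z)=\mathcal R(z)\dv$, and put
\[
U(t)=\frac1{2\pi i}\int_\Gamma e^{zt}\mathcal R(z)m_0\frac{dz}z+\int_0^tS(t-\tau)F(\tau)d\tau,\qquad f=U_t .
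\]
We have $U(0)=0$, $S(0+)=0$ and $\frac1{2\pi i}\int_\Gamma e^{zt}\frac{dz}z=1$. Therefore
\[
\varrho U_t-\dv(A\nabla U)=m_0+\dv\int_0^tF,
\]
which is \eqref{lin}. The contribution of $m_0$ to $f$ is estimated as in \eqref{S}. For that of $F$, apply Lemma \ref{time} to $\mathcal R\dv$ with $\beta=\frac12$, and to $\nabla\mathcal R\dv$ with $\beta=0$.

If $\tilde w$ solves \eqref{ell} with coefficients $(\tilde\varrho,\tilde A)$, then
\[
w-\tilde w=\mathcal R(z)\big(z(\tilde\varrho-\varrho)\tilde w+\dv((A-\tilde A)\nabla\tilde w)\big).
\]
So the difference of the resolvents obeys the same bounds with the extra factor $\|\varrho-\tilde\varrho\|_\A+\|A-\tilde A\|_\A$. This gives the Lipschitz dependence.

For uniqueness, let $m_0=0$ and $F=0$. Multiply the equation for $U=\int_0^tf$ by $e^{-|x|}U$ and use Gronwall's lemma.
\end{proof}

We turn to Lemma \ref{res}. Put $\chi=e^{-\epsilon|x-x_0|/h}$. For small $\epsilon$ independent of $z$, the form
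\[
(w,\psi)\mapsto e^{-i(\arg z)/2}\int\big(z\varrho\,w\cdot\chi\overline\psi+A\nabla w:\nabla(\chi\overline\psi)\big)
\]
is coercive for the squared norm $\int\chi(h^{-2}|w|^2+|\nabla w|^2)$. The Lax--Milgram lemma gives a unique solution in this weighted space, which is the same for all $x_0$ and contains $W^{1,\infty}$. It also gives
\begin{equation}\label{uloc}
\sup_{x_0}\fint_{B_h(x_0)}\big(h^{-2}|w|^2+|\nabla w|^2\big)\le C\big(\|F\|_{L^\infty}+h\|g\|_{L^\infty}\big)^2 .
\end{equation}
Only the pointwise bounds on the coefficients were used here.

Now fix $x$ and pull \eqref{ell} back by $\Phi_x$, keeping the same letters. The equation keeps its form on $Q_1$. The new coefficients and data are the old ones, composed with $\Phi_x$ and multiplied by Lipschitz functions of $\nabla\Phi_x$. By \eqref{prod} and \eqref{uloc},
\[
[\varrho]+[A]\le C,\qquad[F]+h[g]\le CN,\qquad h^{-1}\|w\|_r+\|\nabla w\|_r\le CN\quad(h/2\le r\le1).
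\]
Again by \eqref{prod}, it suffices to bound $h^{-1}w$ and $\nabla w$ in $L^\infty$, and to prove $h^{-1}[w]+[\nabla w]\le CN$ in each chart. We may assume $N>0$.

\subsection{Estimates below the diffusion length}
Let $V=(\nabla'w,(A\nabla w+F)\mathbf e)$. For $r\le h$, let $c=(c',c_d)$ be the mean of $V$ on $Q_r$, and put $\phi(r)=\|V-c\|_r$. Write $\hat A=\langle A\rangle_r$ and $\hat F=\langle F\rangle_r$. There is a function $\ell(y)=c'y'+\ell_0(y_d)$ such that
\[
(\hat A\nabla\ell+\hat F)\mathbf e=c_d,\qquad|\nabla\ell|\le C(|c|+N).
\]
It satisfies $\dv(\hat A\nabla\ell+\hat F)=0$. Hence $W=w-\ell$ solves
\[
-\dv(A\nabla W+F_1)=g-z\varrho w,\qquad F_1=(A-\hat A)\nabla\ell+F-\hat F,
\]
and $V-c=(\nabla'W,(A\nabla W+F_1)\mathbf e)$. Set $\mathsf r=\|F_1\|_r+r\|g-z\varrho w\|_r$. Then $\|\nabla W\|_r\le C(\phi(r)+\mathsf r)$.

Let $W_1$ solve $\dv(A\nabla W_1)=0$ in $Q_r$ with the boundary values of $W$. Let $W_2$ solve $\dv(\hat A\nabla W_2)=0$ in $Q_{r/2}$ with those of $W_1$. The energy inequality, H\"older's inequality and \eqref{RH} give
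\[
\|\nabla(W-W_1)\|_r\le C\mathsf r,\qquad\|\nabla(W_1-W_2)\|_{r/2}\le C\omega(A,r)^{\epsilon_0}(\phi(r)+\mathsf r),
\]
where $\epsilon_0=1-2/p_0$. Moreover,
\[
\big|V-c-(\nabla'W_2,(\hat A\nabla W_2)\mathbf e)\big|\le C\big(|\nabla(W-W_2)|+|A-\hat A||\nabla W_2|+|F_1|\big).
\]
Applying Lemma \ref{lam} to $W_2$, we obtain for $\eta\le\frac14$
\[
\phi(\eta r)\le C\big(\eta+\eta^{-d/2}\omega(A,r)^{\epsilon_0}\big)\phi(r)+C\eta^{-d/2}\mathsf r .
\]
Fix a dyadic $\eta\le\frac14$ with $C\eta\le\frac14$. By Young's inequality,
\begin{equation}\label{decay}
\phi(\eta r)\le\big(\tfrac12+C\omega(A,r)\big)\phi(r)+C\mathsf r .
\end{equation}

Let $r_0\in(h/2,h]$ be dyadic. Put $r_j=\eta^jr_0$, $\phi_j=\phi(r_j)$ and $N_j=N+\sum_{i\le j}\phi_i$. The means of $V$ on $Q_{r_j}$ and $Q_{r_{j+1}}$ differ by at most $C\phi_j$, so
\[
\|V\|_{r_j}+\|\nabla w\|_{r_j}\le CN_j .
\]
Poincar\'e's inequality then gives $\|w\|_{r_j}\le ChN+C\sum_{i\le j}r_iN_i\le ChN_j$. Thus $r_j\|g-z\varrho w\|_{r_j}\le C\eta^jN_j$, and \eqref{decay} becomes
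\[
\phi_{j+1}\le\tfrac12\phi_j+\beta_jN_j,\qquad \beta_j=C\big(\omega(A,r_j)+N^{-1}\omega(F,r_j)+\eta^j\big).
\]
Consequently $N_{j+1}+\phi_{j+1}\le(1+2\beta_j)(N_j+\phi_j)$. Since $\sum\beta_j\le C$, we have $\sup_jN_j\le CN$.

This holds at every center $x$, so Lebesgue's differentiation theorem yields
\begin{equation}\label{sup}
h^{-1}\|w\|_{L^\infty}+\|\nabla w\|_{L^\infty}\le CN .
\end{equation}
Now $\nabla w$ is linear in $(V,F)$, with coefficients that are Lipschitz functions of $A$. Hence
\[
h^{-1}\omega(w,r)+\omega(\nabla w,r)\le C\big(Nr/h+\phi(r)+N\omega(A,r)+\omega(F,r)\big).
\]
As $\phi(r)\le C\phi_j$ for $r_{j+1}\le r\le r_j$, the sum over dyadic $r\le h$ is at most $CN$.

\subsection{Estimates above the diffusion length}
Let $h<r\le\frac12$. A hat now denotes the average $\langle\cdot\rangle_{2r}$, extended periodically in $y_d$. Let $w_1(y_d)$ solve \eqref{ell} with $\hat\varrho,\hat A,\hat F,\hat g$. By \eqref{uloc} in dimension one, $\|w_1\|_{2r}\le ChN$. On $Q_{2r}$, the difference $W=w-w_1$ satisfies
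\[
z\hat\varrho W-\dv(\hat A\nabla W+F_2)=g_2,
\]
where $F_2=(A-\hat A)\nabla w+F-\hat F$ and $g_2=g-\hat g-z(\varrho-\hat\varrho)w$. Testing with $\overline W$ times the square of a cutoff gives
\[
h^{-1}\|W\|_r+\|\nabla W\|_r\le C\big(\|F_2\|_{2r}+h\|g_2\|_{2r}+r^{-1}\|W\|_{2r}\big).
\]
Since $w_1$ depends only on $y_d$, this and \eqref{sup} imply
\[
h^{-1}\omega(w,r)+\omega(\nabla w,r)\le CN\Big(\omega(A,2r)+\omega(\varrho,2r)+\frac hr\Big)+C\omega(F,2r)+Ch\,\omega(g,2r).
\]
The sum over dyadic $r\in(h,\frac12]$ is at most $CN$. The scale $r=1$ is covered by \eqref{sup}. Lemma \ref{res} is proved.\qed

\section{Well-posedness for the isentropic system}\label{S4}
To restart solutions we need general initial deformations. We call $q_0=(\varrho,G_0)$ \emph{$K$-admissible} if $G_0$ is a gradient and
\[
\|\varrho\|_\A+\|G_0\|_\A\le K,\qquad\varrho\ge K^{-1},\qquad\det G_0\ge K^{-1}.
\]
Theorem \ref{T1} is the case $G_0=I$ of the following result.

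\begin{theorem}\label{L1}
Let $0<s<a<1$ and $K\ge1$. There are $T,C>0$ such that, for $K$-admissible $q_0$ and $\|m_0\|_{C^{-s}}\le K$, system \eqref{isen} has a solution with $\|u\|_{Y_T^a}\le C$. On this set of data, $(q_0,m_0)\mapsto u$ is Lipschitz from $\A\times C^{-s}$ to $Y_T^a$. The solution is unique in $L^1(0,T;W^{1,\infty})$.
\end{theorem}
\begin{proof}
\emph{1. Ellipticity.} The stress does not control the antisymmetric part of $L$, so we add a null Lagrangian. By Piola's identity, $\partial_t\cof G=(\tr L\,I-L^T)\cof G$ is divergence free. Adding a constant multiple $\epsilon$ of it, we write the momentum equation as
\begin{equation}\label{mom}
\varrho u_t=\dv\big(A(q)\nabla u-p\cof G\big),\qquad q=(\varrho,G).
\end{equation}
Here, with $L_i=H_iG^{-1}$,
\[
A(q)H_1:H_2=J\big(\mu L_1:L_2+(\mu-\epsilon)L_1^T:L_2+(\lambda+\epsilon)\tr L_1\tr L_2\big).
\]
The bracket is a symmetric form in $L_1,L_2$. Its eigenvalues on trace-free symmetric matrices, on antisymmetric matrices and on multiples of $I$ are
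\[
2\mu-\epsilon,\qquad\epsilon,\qquad2\mu+d\lambda+(d-1)\epsilon .
\]
Choose a compact neighborhood, inside $\{\varrho>0,\ \det G>0\}$, of the possible values of $q_0$. Let $\epsilon$ be the minimum of $\mu$ there. By \eqref{phys}, $A$ is uniformly elliptic on this neighborhood. We cut off all coefficient functions outside it, so that Lemma \ref{alg} applies.

\emph{2. Fixed point.} Given $w$ with $\|w\|_{Y_T^a}\le M$, set $G=G_0+\int_0^t\nabla w$. Then
\begin{equation}\label{G}
\|G-G_0\|_{X_T^{(a-1)/2}}\le CM,\qquad\|G-G_0\|_{X_T^0}\le CMT^{(1-a)/2}.
\end{equation}
In particular, the cutoff is inactive for small $T$. Let $\mathcal Tw$ solve \eqref{lin} with $A=A(q_0)$ and
\[
F(w)=(A(q)-A(q_0))\nabla w-P(\rho)\cof G .
\]
By \eqref{G} and Lemma \ref{alg},
\[
\|F(w)\|_{X_T^{(1+a)/2}}\le C_MT^{\frac{1-a}2},\qquad
\|F(w)-F(\tilde w)\|_{X_T^{(1+a)/2}}\le C_MT^{\frac{1-a}2}\|w-\tilde w\|_{Y_T^a}.
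\]
Take $M$ large in terms of $K$, and then $T$ small. By Lemma \ref{main}, $\mathcal T$ maps the ball of radius $M$ into itself with Lipschitz constant $\frac12$. Its fixed point solves \eqref{mom}. The same two lemmas show that $\mathcal Tw$ is Lipschitz in $(q_0,m_0)$, uniformly in $w$. Hence so is the fixed point.

\emph{3. Uniqueness.} Let $u_1,u_2\in L^1(0,T;W^{1,\infty})$ be solutions with the same data. Choose $\epsilon$ in Step 1 according to their ranges, and put $U=\int_0^t(u_1-u_2)$. Integration by parts in time gives
\[
\varrho U_t=\dv(A(q_1)\nabla U+H),\qquad H(0)=0,\qquad|H_t|\le k|\nabla U|,\qquad|\partial_tA(q_1)|\le k,
\]
where $k=C(1+\|\nabla u_1\|_{L^\infty}+\|\nabla u_2\|_{L^\infty})\in L^1(0,T)$. For large $C_1$, the quantity
\[
\mathcal E=\int e^{-|x|}\big(\tfrac12A(q_1)\nabla U:\nabla U+H:\nabla U+C_1|H|^2\big)
\]
is comparable to $\int e^{-|x|}(|\nabla U|^2+|H|^2)$. Testing with $e^{-|x|}U_t$ gives $\mathcal E'\le Ck\mathcal E$. Thus $\nabla U=H=0$, and then $U_t=0$.
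\end{proof}

\section{Well-posedness for the full system}\label{S5}
The next result contains Theorem \ref{T2}.

\begin{theorem}\label{L2}
Assume \eqref{exp} and let $K\ge1$. There are $T,C>0$ such that, for $K$-admissible $q_0$ and $\|m_0\|_{C^{-s}}+\|e_0\|_{C^{-s'}}\le K$, system \eqref{full} has a unique solution in $Y_T^a\times Y_T^b$, of norm at most $C$. On this set of data, the solution is a Lipschitz function of $(q_0,m_0,e_0)\in\A\times C^{-s}\times C^{-s'}$.
\end{theorem}
\begin{proof}
Eliminate $\theta=(E-\frac12|u|^2)/\cc$ and put $B(q)=\cc^{-1}\kappa JG^{-1}G^{-T}$. The system becomes
\[
\varrho u_t-\dv(A(q_0)\nabla u)=\dv F^u,\qquad\varrho E_t-\dv(B(q_0)\nabla E)=\dv F^E,
\]
where
\begin{align*}
F^u&=(A(q)-A(q_0))\nabla u-p\cof G,\\
F^E&=(B(q)-B(q_0))\nabla E+\mathsf B(q)[u,\nabla u]-p(\cof G)^Tu .
\end{align*}
Here $\mathsf B(q)$ is bilinear and smooth in $q$. Let $(u,E)$ lie in a ball of $Y_T^a\times Y_T^b$. Since $2a<b$, Lemma \ref{alg} gives
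\[
p\in X_T^{b/2},\qquad\mathsf B(q)[u,\nabla u]\in X_T^{1/2+a},\qquad pu\in X_T^{(a+b)/2}.
\]
By \eqref{exp},
\[
\frac b2<\frac{1+a}2,\qquad\frac12+a<\frac{1+b}2,\qquad\frac{a+b}2<\frac{1+b}2 .
\]
The two remaining terms are small by \eqref{G}. Hence, on the ball of radius $M$, the map
\[
(u,E)\mapsto(F^u,F^E)\in X_T^{(1+a)/2}\times X_T^{(1+b)/2}
\]
has size and Lipschitz constant at most $C_MT^{\epsilon_1}$, for some $\epsilon_1>0$. Existence and Lipschitz dependence follow from Lemma \ref{main} as in Section \ref{S4}.

Two solutions with the same data lie in a common ball, so they agree for a short time. If they agree up to $t_1>0$, we restart at $t_1$. The new data are bounded, and the shifted solutions belong to the same spaces. Thus they agree beyond $t_1$, and uniqueness follows.
\end{proof}

Any two pairs $(a,b)$ satisfying \eqref{exp} are dominated by a third, so the solution does not depend on this choice. We also need positivity of the temperature.

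\begin{lemma}\label{pos}
Let the data be periodic, with $u_0,\theta_0$ smooth and $\theta_0>0$. Then $u-u_0$ and $E-E_0$ belong to $Y_T^{-1/2}$, and $\theta$ is bounded below by a positive constant on every compact interval of existence.
\end{lemma}
\begin{proof}
Take $a=\frac1{10}$ and $b=\frac14$. By \eqref{G}, $F^u\in X_T^{1/8}$. The function $u-u_0$ solves \eqref{lin} with zero data and force $F^u+A(q_0)\nabla u_0$. Hence $u-u_0\in Y_T^{-3/4}$. It follows that $F^E\in X_T^{1/4}$, and in the same way $E-E_0\in Y_T^{-1/2}$.

The solution is therefore in the energy class up to $t=0$. Subtracting the kinetic energy balance, we get
\[
\cc\varrho\theta_t-\cc\dv(B(q)\nabla\theta)+R\varrho\theta\tr L=J(\mathbb S+pI):L\ge0 .
\]
The weak comparison principle gives $\theta(t)\ge(\min\theta_0)\exp\big(-\frac R\cc\int_0^t\|\tr L\|_{L^\infty}\big)$.
\end{proof}

\section{Global stability of planar flows}\label{S6}
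From now on the layering is flat, the data are periodic, and \eqref{H} holds. We write the proofs for \eqref{full}. For \eqref{isen}, delete the energy equation and replace $R\theta_*$ by $P'(\rho_*)$. The first lemma is proved in the Appendix.

\begin{lemma}\label{planar}
Consider planar data of size $K$ with $\bar u_0,\bar\theta_0$ smooth. The solution is global and depends only on $(t,x_d)$. With $C=C(K)$, it satisfies
\[
C^{-1}\le\bar\rho\le C,\qquad\|\bar u(t)\|_{W^{1,\infty}}+\|\bar E(t)\|_{W^{1,\infty}}\le C(1+t^{-7/8}).
\]
If $(\rho_*,u_*,\theta_*)$ is the constant state with the same conserved quantities, then
\[
\int_1^\infty\|(\bar\rho,\bar u,\bar\theta)(t)-(\rho_*,u_*,\theta_*)\|_{L^\infty}^2\,dt\le C .
\]
\end{lemma}

\begin{lemma}\label{small}
Let $(\rho_*,u_*,\theta_*)$ range over a compact set of constant states with $\rho_*,\theta_*>0$. There is $\eta>0$ with the following property. If $G_0-I$ is the gradient of a periodic function and
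\[
\|\varrho-\rho_*\|_\A+\|G_0-I\|_\A+\|u_0-u_*\|_{L^\infty}+\|\theta_0-\theta_*\|_{L^\infty}\le\eta,
\]
then the solution is global and $\int_0^\infty\|\nabla u\|_\A\,dt\le C\eta$. Also, $(\rho,u,\theta)$ converges exponentially in $L^\infty$ to the constant state with the same conserved quantities. All constants are uniform on the compact set.
\end{lemma}
\begin{proof}
Changing the constant state by $O(\eta)$ and making a Galilean transformation, we may assume
\begin{equation}\label{cons}
u_*=0,\qquad\int\varrho=\rho_*,\qquad\int\varrho u=0,\qquad\int\varrho(E-\cc\theta_*)=0 .
\end{equation}
Put $\varsigma=\rho-\rho_*$ and $\vartheta=E/\cc-\theta_*$. We measure $Z=(\varsigma,u,\vartheta)$ in $\mathcal Z=\A\times L^\infty\times L^\infty$. Let $\epsilon=\|Z_0\|_{\mathcal Z}+\|G_0-I\|_\A$ be small. Since $\varrho=\rho J$, we have $\|\varrho-\rho_*\|_\A\le C\epsilon$.

\emph{1. Linearization.} By Piola's identity, the data $(\rho_*\det G_0,G_0)$ with $u=0$ and $\theta=\theta_*$ give a steady solution. Compare with it by Theorem \ref{L2}. For a small fixed $\tau>0$, we obtain
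\begin{equation}\label{step}
\|\varsigma\|_{X_{2\tau}^0}+\|G-G_0\|_{X_{2\tau}^0}+\|u\|_{Y_{2\tau}^a}+\|\vartheta\|_{Y_{2\tau}^b}\le C\|Z_0\|_{\mathcal Z}.
\end{equation}
Put $A_*=A(\rho_*,I)$, $p_*=R\rho_*\theta_*$ and $p_1=R\theta_*\varsigma+R\rho_*\vartheta$. After dropping the divergence-free term $p_*\cof G$, the equations read
\begin{equation}\label{linz}
\begin{aligned}
\varsigma_t+\rho_*\dv u&=F_0,\\
\varrho u_t-\dv(A_*\nabla u-p_1I)&=\dv F_1,\\
\cc\varrho\vartheta_t-\dv(\kappa\nabla\vartheta-p_*u)&=\dv F_2 .
\end{aligned}
\end{equation}
Each term of $F_i$ is either at least quadratic in $(Z,\nabla u,\nabla\vartheta)$, or linear in it with a factor $G-I$. So the estimates of Section \ref{S5} and \eqref{step} give
\[
\|F_0\|_{X_\tau^{(1+a)/2}}+\|F_1\|_{X_\tau^{(1+a)/2}}+\|F_2\|_{X_\tau^{(1+b)/2}}\le C\epsilon\|Z_0\|_{\mathcal Z}.
\]

Let $\mathcal S:\mathcal Z\to\mathcal Z$ be the time-$\tau$ map of \eqref{linz} with $\varrho=\rho_*$ and $F_i=0$. The coupling terms $\int_0^t\dv u$, $p_1$ and $p_*u$ each gain a positive power of $\tau$. Hence, for small $\tau$, Lemma \ref{main} constructs $\mathcal S$ and shows that it is continuous in $(\rho_*,\theta_*)$ in the operator norm. By the same lemma, the forces $F_i$ and the replacement of $\varrho$ by $\rho_*$ each change the solution by $O(\epsilon\|Z_0\|_{\mathcal Z})$. Thus
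\begin{equation}\label{approx}
\|Z(\tau)-\mathcal SZ_0\|_{\mathcal Z}\le C\epsilon\|Z_0\|_{\mathcal Z}.
\end{equation}

\emph{2. The spectrum of $\mathcal S$.} Restrict the linear system to the invariant subspace $\mathcal Z^0$ of functions with mean zero. Put
\[
\varphi=\frac{\rho_*^2}\nu\Delta^{-1}\dv u,\qquad\varkappa=\frac{R\theta_*\rho_*}\nu>0,
\]
with $\nu$ evaluated at $\rho_*$. Applying $\Delta^{-1}\dv$ to the momentum equation gives
\[
(\partial_t+\varkappa)(\varsigma+\varphi)=\varkappa\varphi-R\rho_*^2\vartheta/\nu .
\]
We have $\|\varphi\|_{C^{1/2}}\le C\|u\|_{L^\infty}$, and $u,\vartheta\in L^1(0,\tau;W^{1,\infty})$. Hence $\varsigma(\tau)-e^{-\varkappa\tau}\varsigma(0)$, $u(\tau)$ and $\vartheta(\tau)$ are bounded in $C^{1/2}(\T^d)$ by $C\|Z_0\|_{\mathcal Z}$. This space embeds compactly in $\A$. Therefore $\mathcal S$ is a compact perturbation of $\operatorname{diag}(e^{-\varkappa\tau},0,0)$, and any spectral value of modulus at least one is an eigenvalue.

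On each nonzero Fourier mode, the linear system is an ordinary differential equation. The energy
\[
\int\Big(\frac{R\theta_*}{\rho_*}|\varsigma|^2+\rho_*|u|^2+\frac{\cc\rho_*}{\theta_*}|\vartheta|^2\Big)
\]
is nonincreasing along it. It is constant on a time interval only if $u=\vartheta=0$ there, and then $\varsigma=0$ by the momentum equation. So all eigenvalues of $\mathcal S$ on each mode have modulus less than one. An eigenvector in $\mathcal Z^0$ has a nonzero Fourier coefficient. We conclude that the spectral radius of $\mathcal S$ on $\mathcal Z^0$ is less than one. By continuity and compactness, $\|\mathcal S^n\|_{\mathcal Z^0\to\mathcal Z^0}\le\frac14$ for some $n$ that is bounded uniformly in the constant state.

\emph{3. Iteration.} Since $\int J=1$, \eqref{cons} gives $\int J\varsigma=0$, $\int\varrho u=0$ and $\int\varrho\vartheta=0$. Hence the mean of $Z_0$ is $O(\epsilon\|Z_0\|_{\mathcal Z})$. Using \eqref{step} and \eqref{approx} $n$ times, we find for small $\epsilon$
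\[
\|Z(n\tau)\|_{\mathcal Z}\le\big(\tfrac14+C\epsilon\big)\|Z_0\|_{\mathcal Z}\le\tfrac12\|Z_0\|_{\mathcal Z},\qquad\|G(n\tau)-G_0\|_\A\le C\|Z_0\|_{\mathcal Z}.
\]
By induction, $\|Z(jn\tau)\|_{\mathcal Z}\le C2^{-j}\eta$ and $\|G(jn\tau)-I\|_\A\le C\eta$ for all $j$, so the required smallness persists. Estimate \eqref{step} covers the intermediate times and bounds $\int_0^\infty\|\nabla u\|_\A\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Mollifying $\bar u_0$ and $\bar\theta_0$ preserves \eqref{size}. It changes $\bar\rho_0\bar u_0$ and $\bar\rho_0\bar E_0$ arbitrarily little in any fixed $L^p$, $p<\infty$, and hence in $C^{-s}$ and $C^{-s'}$. So, replacing $\delta$ by $2\delta$, we may assume that Lemma \ref{planar} applies.

The limit states of the planar flows lie in a compact set determined by $K$. Let $\eta$ be given by Lemma \ref{small} for this set. By Lemma \ref{planar}, there is $t_0\in[1,C(K)]$ such that
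\[
\|\bar\rho(t_0)-\rho_*\|_{L^\infty}+\|\bar u(t_0)-u_*\|_{L^\infty}+\|\bar\theta(t_0)-\theta_*\|_{L^\infty}\le\eta/2 .
\]
On functions of $x_d$, the norms of $\A$ and $L^\infty$ coincide. Hence $(\bar\rho_0,\bar G(t))$ is $C(K)$-admissible for $t\le t_0$. Apply Theorem \ref{L2} on successive intervals, whose number is bounded in terms of $K$. For small $\delta$, the perturbed solution exists on $[0,t_0]$, and
\[
\|(G,u,E)(t_0)-(\bar G,\bar u,\bar E)(t_0)\|_\A\le C(K)\delta .
\]

Now relabel the particles by $\bar X(t_0,\cdot)$. This map has the form $x\mapsto x+\psi(x_d)$ and is $C(K)$-bi-Lipschitz. Let $\Psi$ be its inverse. Both maps send a cube of size $r$ into one of size $Cr$, and composition with either preserves the functions of $x_d$. Hence composition with either is bounded on $\A$. The system is invariant under this relabeling, with new data
\[
(\rho_0/\bar J)\circ\Psi,\qquad(G\bar G^{-1})\circ\Psi,\qquad u\circ\Psi,\qquad\theta\circ\Psi\qquad\text{at }t=t_0 .
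\]
These are within $C(K)\delta$ in $\A$ of $(\bar\rho\circ\Psi,I,\bar u\circ\Psi,\bar\theta\circ\Psi)$, which depends only on $x_d$. If $C(K)\delta\le\eta/2$, Lemma \ref{small} applies and gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\bar\rho_0,\bar m_0,\bar e_0$ be the means of $\rho_0,m_0,e_0$ over $x'$. By Jensen's inequality, they come from planar data of size $C(K)$. We have $|\rho_0-\bar\rho_0|\le Cn^{-\beta}$, and in every chart $\omega(\rho_0-\bar\rho_0,r)\le C\min(r,1/n)^\beta$. Hence $\|\rho_0-\bar\rho_0\|_\A\le Cn^{-\beta}\log(2n)$.

The functions $m_0-\bar m_0$ and $e_0-\bar e_0$ are bounded and contain no frequencies below $n$. So their norms in $C^{-s}$ and $C^{-s'}$ are $O(n^{-s})$ and $O(n^{-s'})$. Theorem \ref{T3} applies for large $n$.
\end{proof}

\section{Appendix}
We prove Lemma \ref{planar}. The estimates follow the method of Kazhikhov and Shelukhin \cite{KS}, arranged so that no derivative of the density appears. The constants $c,C>0$ depend only on $K$.

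By uniqueness, the solution is invariant under translations in $x'$. Introduce the mass coordinate $d\xi=\bar\rho_0\,dx_d$, on a circle of length $\rho_*=\int\bar\rho_0$. Put $v=1/\bar\rho$ and drop the bars. With $\mu_i=\mu$ for $i<d$ and $\mu_d=\nu$, the equations become
\begin{equation}\label{1d}
\begin{gathered}
v_t=\partial_\xi u_d,\qquad\partial_tu_i=\partial_\xi\Big(\frac{\mu_i\partial_\xi u_i}v-p\,\delta_{id}\Big),\\
E_t=\partial_\xi\Big(\frac{\kappa\theta_\xi+\sum_i\mu_iu_i\partial_\xi u_i}v-pu_d\Big).
\end{gathered}
\end{equation}
We have $\int v\,d\xi=1$, and after a Galilean transformation $\int u\,d\xi=0$.

\emph{1. Continuation.} Suppose that, on the interval of existence,
\begin{equation}\label{apr}
c\le v\le C,\qquad\|u\|_{L^2}\le C\ \text{ for \eqref{isen}},\qquad\|u\|_{L^4}+\|E\|_{L^2}\le C\ \text{ for \eqref{full}}.
\end{equation}
The matrix $G$ enters \eqref{1d} only through $J$. So we can restart at any time with $G_0=\operatorname{diag}(1,\dots,1,J)$. In one variable, $L^2\subset C^{-1/2}$ and $L^4\subset C^{-1/4}$. Theorem \ref{L1} with $a=\frac34$, or Theorem \ref{L2} with $(a,b)=(\frac13,\frac34)$, then gives global existence and the $W^{1,\infty}$ bound of the lemma. It remains to prove \eqref{apr} and the integral bound.

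\emph{2. The isentropic system.} The potential energy is convex in $v$ because $P'>0$. The energy identity and Jensen's inequality therefore give $\|u\|_{L^2}\le C$.

Let $\Lambda'(v)=\nu(1/v)/v$. By \eqref{H}, $\Lambda$ maps $(0,\infty)$ increasingly onto $\R$. For almost every pair $\xi,\xi'$, put
\[
W=\Lambda(v(t,\xi))-\Lambda(v(t,\xi')),\qquad U=\int_{\xi'}^\xi u_d .
\]
By \eqref{1d},
\[
(W-U)_t=p(t,\xi)-p(t,\xi')=-k(t)W,\qquad k\ge0 .
\]
Thus $|W-U|\le\max(|W-U|_{t=0},\sup_t|U|)\le C$. So $\osc\Lambda(v)\le C$. As $v$ has mean $1/\rho_*$, \eqref{apr} follows.

We may now take $c\le k\le C$. The energy identity gives $\int_0^\infty D\,dt\le C$ for $D=\|u_\xi\|_{L^2}^2$, and $|U|+\|u\|_{L^\infty}\le C\sqrt D$. Solving the equation for $W-U$, we obtain
\begin{equation}\label{oscv}
\osc v(t)\le Ce^{-ct}+C\sqrt{D(t)}+C\int_1^te^{-c(t-\tau)}\sqrt{D(\tau)}\,d\tau\qquad(t\ge1).
\end{equation}
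The right-hand side is bounded in $L^2(1,\infty)$, which proves the integral bound.

\emph{3. The full system: bounds for $v$.} By Lemma \ref{pos}, $\theta>0$. The energy $\int E\,d\xi$ is conserved, and
\[
\frac d{dt}\int(\cc\log\theta+R\log v)\,d\xi=D:=\int\Big(\frac{\kappa\theta_\xi^2}{v\theta^2}+\sum_i\frac{\mu_i(\partial_\xi u_i)^2}{v\theta}\Big)d\xi .
\]
Jensen's inequality gives $\int D\,dt\le C$ and $c\le\int\theta\,d\xi\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{osct}
\|u\|_{L^\infty}^2+(\osc\sqrt\theta)^2\le CD\int v\theta\,d\xi\le CD\|v\|_{L^\infty}.
\end{equation}

Let $U$ now be the periodic primitive of $u_d$ with $\int vU\,d\xi=0$. Then $|U|\le\|u\|_{L^1}\le C$, and
\[
U_t=\frac{\nu\partial_\xi u_d-R\theta}v+k(t)
\]
for some function $k$. Differentiating $\int vU\,d\xi=0$ gives $k=\int(R\theta+u_d^2)\,d\xi\in[c,C]$. Hence $V=ve^{-U/\nu}$, which is comparable to $v$, solves
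\begin{equation}\label{ode}
\nu V_t+k(t)V=R\theta e^{-U/\nu}.
\end{equation}
By \eqref{osct}, $\theta\le C+CD\|V\|_{L^\infty}$. So $\|V(t)\|_{L^\infty}\le C+C\int_0^tD\|V\|_{L^\infty}$, and $v\le C$ by Gronwall's lemma.

Using \eqref{osct} again, we have $\min\theta\ge c$ outside a set of times of measure at most $C_1=C_1(K)$. For $t\ge C_1+1$, the interval $[t-C_1-1,t]$ therefore contains a set of measure one on which $\min\theta\ge c$. So \eqref{ode} gives $V(t)\ge c$. For smaller $t$, use $V(t)\ge e^{-Ct}V(0)$. Thus $c\le v\le C$.

\emph{4. The full system: conclusion.} Test \eqref{1d} with $E$ and with $u_i^3$, and use $\cc\theta_\xi=E_\xi-\sum_iu_i\partial_\xi u_i$. This gives
\begin{align*}
\frac d{dt}\int E^2&\le C\sum_i\int u_i^2(\partial_\xi u_i)^2+C\int\theta^2u_d^2,\\
\frac d{dt}\int u_i^4&\le-c\int u_i^2(\partial_\xi u_i)^2+C\int\theta^2u_d^2 .
\end{align*}
By \eqref{osct}, $\int\theta^2u_d^2\le CD\int E^2$. For large $C_2$, the quantity $\mathcal E=\int(E^2+C_2\sum_iu_i^4)$ therefore satisfies $\mathcal E'\le CD\mathcal E$. This proves \eqref{apr}.

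By Step 1, $u$ and $\theta$ are bounded for $t\ge1$. Then \eqref{osct} and conservation of energy give
\[
\|u\|_{L^\infty}+\|U\|_{L^\infty}+\|\theta-\theta_*\|_{L^\infty}\le C\sqrt D\qquad(t\ge1).
\]
So the oscillation in $\xi$ of the right-hand side of \eqref{ode} is at most $C\sqrt D$, and \eqref{oscv} holds again. The integral bound follows.\qed

\end{document}
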